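# Velocity Alone Determines the μ(I) Friction Law and the Pressure in Free-Surface Granular Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

Physics-Informed Neural Networks (PINNs) have been used to recover two of the three parameters of the $\mu(I)$ rheology from a granular column collapse. That identification needed pressure values at the free surface, and it failed for the third parameter $I_0$. We prove that the velocity alone determines $\mu_s$, $\mu_2$, $I_0$ and the absolute pressure in the connected flowing region. The result holds for planar flows that are regular along their free surface, provided the surface is stretched, sheared and not in free fall at one point and one instant. The reconstruction uses no pressure value and no boundary condition. It is Lipschitz stable, and it requires data only in a window strictly inside the material. From $N$ noisy velocity samples, all three parameters are estimated at the optimal rate $N^{-1/2}$. The study is theoretical and reports no simulations.

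## 1. Introduction

Continuum predictions of avalanches, silo discharge and powder handling all require a friction law. For dense dry grains of diameter $d$ and density $\rho$, the standard choice [1] relates the shear stress $\tau$ to the pressure $p$ and the shear rate $\dot\gamma$ by

$$
\tau=\mu(I)\,p,\qquad \mu(I)=\mu_s+\frac{\Delta\mu\, I}{I+I_0},\qquad I=\frac{d\,\dot\gamma}{\sqrt{p/\rho}},\tag{1}
$$

with $\Delta\mu=\mu_2-\mu_s$. This law reproduces column collapses well [2]. The parameters $\theta=(\mu_s,\mu_2,I_0)$ are hard to infer from such flows, because a camera records the velocity whereas (1) also involves the pressure.

Baldoni et al. [3] addressed this problem with a PINN [4] trained on simulated collapses. With $I_0$ fixed and the pressure supplied on the free surface, they recovered $\mu_s$ and $\mu_2$ to within 3%. With velocity data only, their errors reached 53% and 100%, which they attributed to a lack of information in the velocity. Their attempt to identify $I_0$ was also unsuccessful.

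Later studies include a second identification of $\mu_s$ and $\mu_2$ [5], and PINNs that infer pressure and parameters from velocities in other granular models (see [6] and the works reviewed there). Constitutive laws have been learned from velocities through convex potentials [7]. The weak-form method of [8] treats sand, but takes the pressure as an input computed from an equation of state. Debiased PINNs can estimate parameters at the rate $N^{-1/2}$ [9], which presupposes that the parameters are identifiable. We know of no proof that a velocity field determines the law (1), and no error bound for this inverse problem.

Under the hypotheses of Section 2.2, we prove the following.

- The velocity determines all three parameters and the pressure. It determines the law at large $I$ even when the form (1) is not prescribed (Theorem 1).
- The errors in the parameters and the pressure depend linearly on the data error and the residual (Theorem 2).
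- For trial fields obeying a smoothness bound, the velocity-only PINN loss controls all three parameters (Theorem 3).
- The optimal rate under measurement noise is $N^{-1/2}$ (Theorem 4).

The new ingredient is a surface layer that acts as a pressure gauge. Below a stretched and sheared surface, the principal axes of the strain rate turn like the square root of the depth. We show that no pressure is compatible with this rotation unless it vanishes at the surface.

Several other ingredients are borrowed. Cameron and Tasan [10] compute stresses from kinematics and *given* boundary loads through a hyperbolic system, and Lemma 3 adapts their argument to singular coefficients. Solving for the pressure gradient when the viscosity depends on pressure goes back at least to Renardy [11]. Deducing Lipschitz stability from uniqueness and linearized uniqueness follows the scheme of [12]. Our test functions are a variant of virtual fields [13].

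Section 2 specifies the flow and the data. Section 3 derives an equation for the pressure and analyses the surface layer. Section 4 contains the identification results, and Section 5 discusses their limits.

## 2. The dry granular collapse

### 2.1. Problem statement

A planar column of grains is released and spreads under gravity $\mathbf g$. At an instant $t_0$, let $\Omega$ be a connected open region of the material in which $\dot\gamma>0$. We ask whether the motion in $\Omega$ determines $\theta$ and $p$.

Static zones are excluded, since (1) does not fix the stress there. The air is neglected, and the viscosity cap used in numerical solvers is not applied.

### 2.2. Mathematical modelling

Let $\mathbf D$ be the symmetric part of $\nabla\mathbf v$, and set

$$
\dot\gamma=\sqrt{2\,\mathbf D:\mathbf D},\qquad \mathbf S=2\mathbf D/\dot\gamma,\qquad k=d\sqrt\rho\,\dot\gamma ,
$$

so that $I=k/\sqrt p$. The equations of motion are

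$$
\nabla\cdot(p\,\mathrm{Id}-\tau\mathbf S)=\mathbf f:=\rho(\mathbf g-\partial_t\mathbf v-\mathbf v\cdot\nabla\mathbf v),\qquad \nabla\cdot\mathbf v=0 .\tag{2}
$$

In two dimensions $\mathbf S^2=\mathrm{Id}$. We assume that $\mathbf v\in C^2(\Omega)$, that $\partial_t\mathbf v$ is continuous, and that $p\in C^1(\Omega)$ is positive. The true parameters satisfy $0<\mu_s<\mu_2<1$ and $I_0>0$.

Let $\mathbf x_0$ be a point near which the free surface is a $C^3$ curve, with unit tangent $\mathbf e$, inward normal $\mathbf n$ and curvature $\kappa$. We use arclength $s$ and depth $z$ as coordinates, with origin $\mathbf x_0$. Then $\mathbf n\cdot\nabla=\partial_z$ and $\mathbf e\cdot\nabla=(1-\kappa z)^{-1}\partial_s$. We make two hypotheses on a window $W=\{|s|\le L,\ 0<z\le Z\}\subset\Omega$.

**(H1) Regular free surface.** The tensors $\nabla\mathbf v$ and $\partial_s\nabla\mathbf v$ are bounded in $W$. The fields $\mathbf D$ and $\mathbf f$ extend continuously to $z=0$, and

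$$
p+|\partial_sp|+|\mathbf f(s,z)-\mathbf f(s,0)|\le Cz .
$$

**(H2) Stretching and shear.** At $\mathbf x_0$,

$$
\mathbf e\cdot\mathbf D\mathbf e>0,\qquad \mathbf e\cdot\mathbf D\mathbf n\ne0,\qquad \mathbf f\cdot\mathbf n>0 .
$$

Hypothesis (H1) says that the true flow is traction free and regular *along* its surface. It places no bound on $\partial_z\mathbf D$. Hypothesis (H2) can be read from the velocity, and its last condition says that the surface grains are supported from below.

In the frame $(\mathbf e,\mathbf n)$ we write

$$
\mathbf S=\begin{pmatrix}\cos\varphi&\sin\varphi\\ \sin\varphi&-\cos\varphi\end{pmatrix},\qquad \omega=\partial_z\varphi .
$$

We reverse $\mathbf e$ if necessary and reduce $L$ and $Z$. On $\overline W$, the angle $\varphi$ then stays in a compact subset of $(0,\pi/2)$, and $k$ and $\mathbf f\cdot\mathbf n$ are bounded below by positive constants. The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

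### 2.3. Exact solutions

We first check that the hypotheses are met by unsteady solutions.

**Proposition.** *For every $\theta$ as above, (1)–(2) has a time-dependent solution near a flat free surface that satisfies (H1) and (H2) and is smooth for $z>0$.*

*Proof.* Take $\rho=1$, $\mathbf g=(g_e,g_n)$ with $g_n>0$, and $\alpha=1/(1+t)$. We seek

$$
\mathbf v=(\alpha s+U(z,t),\,-\alpha z),\qquad p=z\,\Pi(z,t).
$$

The line $z=0$ is material, $\partial_zU=2\alpha\tan\varphi$, and $\dot\gamma=2\alpha/\cos\varphi$. The acceleration is $(\partial_tU+\alpha U-\alpha z\partial_zU,\ 2\alpha^2z)$. With $r=\sqrt z$, equation (2) holds if

$$
\Pi(1+\mu\cos\varphi)=g_n-\alpha^2r^2,\qquad \Pi\mu\sin\varphi=Y,\tag{3}
$$

$$
\partial_z(zY)=\partial_tU+\alpha U-\alpha z\partial_zU-g_e .
$$

Here $\mu$ is analytic in $1/I=r\sqrt\Pi\cos\varphi/(2d\alpha)$. Fix $\varphi_0\in(0,\pi/2)$, and let $Y_0$ be the corresponding value of $Y$ at $r=0$. There, the Jacobian of (3) in $(\Pi,\varphi)$ equals $\Pi\mu_2(\mu_2+\cos\varphi_0)>0$. Hence $\Pi$, $\varphi$ and $\Phi:=2\alpha\tan\varphi$ are analytic functions of $(Y,r,t)$ near $(Y_0,0,0)$.

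Choose $U_0(t)$ with $U_0'+\alpha U_0=g_e+Y_0$, and put

$$
U=U_0+zV,\qquad V=\Phi(Y_0,0,t)+u_1,\qquad Y=Y_0+ru_2 .
$$

The remaining equations become

$$
r\partial_ru_1+2u_1=2\big[\Phi(Y_0+ru_2,r,t)-\Phi(Y_0,0,t)\big],
$$

$$
r\partial_ru_2+3u_2=2r\,(\partial_tV+\alpha V-\alpha\Phi).
$$

This system has the form $r\partial_ru+Au=r\,\mathcal F(r,t,u,\partial_tu)$, with $\mathcal F$ analytic and $A$ constant, diagonal and positive. By the Fuchsian existence theorem of [14], such a system has a local solution that is continuous in $r\ge0$, holomorphic in $t$ and zero at $r=0$. The equations make it smooth for $r>0$.

Finally, $\nabla\mathbf v$ and $p$ do not depend on $s$, and $\mathbf f=(-Y_0,g_n)+O(z)$. Thus (H1) and (H2) hold. ∎

The shear condition in (H2) cannot be removed. Take $U=U_0(t)$ with $U_0'+\alpha U_0=g_e$, so that $\varphi=0$. Then (2) reduces to $p+\tau=g_nz-\alpha^2z^2$. Since $p+\tau$ increases from $0$ to $\infty$ with $p$, this equation is solvable near the surface for every $\theta$. The same velocity is therefore produced by all materials.

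### 2.4. Data

In Sections 4.1 and 4.2, the data are $\mathbf v$ and $\partial_t\mathbf v$ at the single instant $t_0$. In Section 4.3, they are velocities over a short time interval. The constants $d$, $\rho$ and $\mathbf g$ are known.

Hypotheses (H1) and (H2) concern only the true flow. Candidate pressures are assumed positive, and no boundary condition is imposed on them.

## 3. The pressure equation for the inverse problem

### 3.1. Method

For a friction law $\mu\in C^1(0,\infty)$, define

$$
\nu=I\mu'/\mu,\qquad m=\partial\tau/\partial p=\mu\,(1-\nu/2).
$$

We call the law *admissible* if $c_0\le\mu\le1-c_0$ for some $c_0>0$, and $0\le\nu\le1$. The law (1) with $0<\mu_s\le\mu_2<1$ is admissible, because

$$
\nu=\frac{\Delta\mu\,I_0I}{\mu\,(I+I_0)^2}\le\frac{I_0}{I+I_0}.\tag{4}
$$

Since $\nabla\tau=m\nabla p+\nu\tau\nabla\log k$, the momentum residual is

$$
\mathbf R:=\nabla\cdot(p\,\mathrm{Id}-\tau\mathbf S)-\mathbf f=(\mathrm{Id}-m\mathbf S)\big(\nabla p-\mathbf F(\mathbf x,p;\mu)\big),\tag{5}
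$$

where

$$
\mathbf F=(\mathrm{Id}-m\mathbf S)^{-1}\big[\mathbf f+\tau\,(\nabla\cdot\mathbf S+\nu\,\mathbf S\nabla\log k)\big].\tag{6}
$$

For an incompressible velocity, $(\mathrm{Id}-m\mathbf S)^{-1}=(\mathrm{Id}+m\mathbf S)/(1-m^2)$.

Once the velocity and the law are given, $\nabla p=\mathbf F$ is an ordinary differential equation for $p$ along every path. The inverse problem therefore has four scalar unknowns: $\theta$ and the pressure at one point. Tildes will denote candidate quantities.

### 3.2. The surface layer

**Lemma 1.** *After reducing $Z$, the true flow satisfies $p\asymp z$, $|\nabla p|\le C$, $\nu\asymp z^{1/2}$ and $\omega\asymp z^{-1/2}$ in $W$. Moreover,*

$$
\sin\varphi\,\partial_z\mu+\mu(\mu+\cos\varphi)\,\omega=O(1),\tag{7}
$$

$$
\partial_z\log k=\omega\tan\varphi+O(1),\qquad \partial_z\mu=-\frac{\nu\mu}{2z}+O(1).\tag{8}
$$

*Proof.* Let $\mathbf P=p\,\mathrm{Id}-\tau\mathbf S$ and

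$$
\mathbf T=(T_e,T_n)=\mathbf P\mathbf n=p\,(-\mu\sin\varphi,\ 1+\mu\cos\varphi).
$$

By (H1), $\partial_s\mathbf P=O(z)$. Equation (2) then gives

$$
\partial_z\mathbf T=\mathbf f-(1-\kappa z)^{-1}(\partial_s\mathbf P)\mathbf e=\mathbf f(s,0)+O(z),
$$

and so $\mathbf T=z\,\mathbf f(s,0)+O(z^2)$. It follows that $p\asymp z$ and $I\asymp z^{-1/2}$, and (4) gives $\nu\asymp z^{1/2}$. It also follows that

$$
\partial_z\log T_n=1/z+O(1),\qquad \partial_z(T_e/T_n)=O(1).
$$

Differentiating $-T_e/T_n=\mu\sin\varphi/(1+\mu\cos\varphi)$ yields (7).

Next, $\tfrac12\dot\gamma\cos\varphi=(1-\kappa z)^{-1}\mathbf e\cdot\partial_s\mathbf v$. This quantity has a bounded $z$-derivative, because $\partial_z\partial_s\mathbf v=\partial_s[(\mathbf n\cdot\nabla)\mathbf v]$ is bounded. This gives the first part of (8).

Finally,

$$
\partial_z\mu=\nu\mu\,\big(\partial_z\log k-\tfrac12\partial_z\log p\big),\qquad p=\frac{T_n}{1+\mu\cos\varphi}.
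$$

By (7), $|\omega|\le C(1+|\partial_z\mu|)$. Hence

$$
\partial_z\mu=-\frac{\nu\mu}{2z}+O(z^{1/2})\,(1+|\partial_z\mu|).
$$

For small $Z$, this implies $\partial_z\mu=O(z^{-1/2})$, and then the second part of (8). Equation (7) now gives $\omega\asymp z^{-1/2}$. Lastly, $\partial_z\log p=1/z+O(z^{-1/2})$, so $\nabla p$ is bounded. ∎

The next lemma shows that this layer forces every candidate pressure to be small near the surface. Write $K(z_0)=\{|s|\le L,\ z_0\le z\le Z\}$.

**Lemma 2.** *There are $z_1,C>0$, depending only on the true flow and on $c_0$, with the following property. Let $\tilde\mu$ be admissible and $0<z_0\le z_1$. Suppose that $\tilde p>0$ is $C^1$ and satisfies*

$$
|\nabla\tilde p-\mathbf F(\mathbf x,\tilde p;\tilde\mu)|\le1+\tilde p\quad\text{in }K(z_0).
$$

*Then $\tilde p\le C$ and $|\nabla\tilde p|\le Cz^{-1/2}$ in $K(z_0)$, and*

$$
\int_{-L}^{L}\tilde p(s,z)\,ds\le C\sqrt z\qquad(z_0\le z\le z_1).\tag{9}
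$$

*Proof.* By (H1) and (8),

$$
\nabla\cdot\mathbf S=\omega\,(\cos\varphi,\sin\varphi)+O(1),\qquad \mathbf S\nabla\log k=\omega\tan\varphi\,(\sin\varphi,-\cos\varphi)+O(1).
$$

The first row of $\mathrm{Id}+\tilde m\mathbf S$ is $(1+\tilde m\cos\varphi,\ \tilde m\sin\varphi)$. Substitution in (6) gives $|\mathbf F|\le Cz^{-1/2}(1+\tilde p)$ and

$$
\mathbf F\cdot\mathbf e=\frac{\tilde\tau\,\omega}{1-\tilde m^2}\left(\tilde m+\cos\varphi+\tilde\nu\,\frac{\sin^2\varphi}{\cos\varphi}\right)+O(1+\tilde p).
$$

Because the surface is stretched, the bracket is at least $\cos\varphi\ge c$. Also $\tilde\tau\ge c_0\tilde p$. For $z_1$ small we obtain

$$
|\nabla\log(1+\tilde p)|\le Cz^{-1/2}\ \ \text{in }K(z_0),\qquad \partial_s\tilde p\ge cz^{-1/2}\tilde p-C\ \ \text{for }z\le z_1 .\tag{10}
$$

Any two points of $K(z_0)$ are joined by two normal segments and an arc of $z=Z$. Since $z^{-1/2}$ is integrable, the first inequality gives

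$$
\max(1+\tilde p)\le C_1\min(1+\tilde p),
$$

with $C_1$ independent of $z_0$. Let $M=\max\tilde p$. Integrating the second inequality in $s$ gives

$$
cz^{-1/2}\int_{-L}^L\tilde p\,ds\le M+2LC .\tag{11}
$$

Suppose that $M\ge2C_1$. Then $\min\tilde p\ge M/(2C_1)$, and (11) at $z=z_1$ implies $cLz_1^{-1/2}\le C_1+LC$. This is false if $z_1$ is chosen small enough.

Thus $M<2C_1$. The remaining claims follow from (10) and (11). ∎

## 4. Results

### 4.1. Identification of $\mu_s$, $\mu_2$ and $I_0$

**Theorem 1.** *Assume (H1) and (H2). Let $\tilde\mu$ be an admissible law, and let $\tilde p\in C^1(\Omega)$ be positive. Suppose that $(\tilde p,\tilde\mu)$ satisfies (2) at $t_0$ with the true velocity.*

1. *Then $\tilde p=p$ near $\mathbf x_0$, and $\tilde\mu=\mu$ on an interval $(I_*,\infty)$.*
2. *If $\tilde\mu$ is real analytic, then $\tilde\mu=\mu$ on $(0,\infty)$ and $\tilde p=p$ throughout $\Omega$. In particular, if $\tilde\mu$ has the form (1), then $(\tilde\mu_s,\tilde\mu_2,\tilde I_0)=(\mu_s,\mu_2,I_0)$.*

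The proof uses uniqueness for the hyperbolic system of [10], here with unbounded coefficients.

**Lemma 3.** *Let $q,b\in C^1(W)$ extend continuously by zero to $z=0$, and suppose that $\nabla\cdot(q\,\mathrm{Id}-b\,\mathbf S)=0$. Then $q=b=0$ near $\mathbf x_0$.*

*Proof.* The unit eigenvectors of $\mathbf S$ are

$$
\mathbf e_1=(\cos\tfrac\varphi2,\ \sin\tfrac\varphi2),\qquad \mathbf e_2=(-\sin\tfrac\varphi2,\ \cos\tfrac\varphi2).
$$

Put $q_1=q-b$ and $q_2=q+b$. Projecting the equation on these vectors gives

$$
\mathbf e_1\cdot\nabla q_1=(q_2-q_1)\,\nabla\cdot\mathbf e_1,\qquad \mathbf e_2\cdot\nabla q_2=(q_1-q_2)\,\nabla\cdot\mathbf e_2 .
$$

Both vectors satisfy $\mathbf e_i\cdot\mathbf n\ge c$. Their integral curves are therefore graphs over $z$, with $|ds/dz|\le\Lambda$ for some $\Lambda$. A curve that starts in $\mathcal T=W\cap\{|s|\le L-\Lambda z\}$ and is followed towards the surface remains in $\mathcal T$.

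By Lemma 1, $|\nabla\cdot\mathbf e_i|\le Cz^{-1/2}$. Let $M(z)$ be the maximum of $|q_1|+|q_2|$ over the section of $\mathcal T$ at depth $z$. Integration along the curves gives

$$
M(z)\le C\int_0^z\zeta^{-1/2}M(\zeta)\,d\zeta .
$$

Gronwall's lemma yields $M=0$. ∎

*Proof of Theorem 1.* Lemma 2 applies for every $z_0\le z_1$. The bound $|\partial_z\tilde p|\le Cz^{-1/2}$ shows that $\tilde p$ extends continuously to $z=0$. Its trace is nonnegative and, by (9), has zero integral. Hence $\tilde p$ vanishes on the surface, and so does $\tilde\tau\le\tilde p$.

Lemma 3, applied to $q=\tilde p-p$ and $b=\tilde\tau-\tau$, gives $\tilde p=p$ and $\tilde\tau=\tau$ near $\mathbf x_0$. In that neighbourhood, $\tilde I=I$ and $\tilde\mu(I)=\mu(I)$. Along the normal through $\mathbf x_0$, $I$ is continuous and tends to infinity. This proves part 1.

If $\tilde\mu$ is analytic, the two laws coincide everywhere. Since $\Delta\mu>0$, the rational function (1) determines its pole $-I_0$ and its limits $\mu_s$ and $\mu_2$. Both pressures now solve the same equation $\nabla p=\mathbf F(\mathbf x,p;\mu)$, with $\mathbf F$ locally Lipschitz in $p>0$. They agree at one point, hence along every path in $\Omega$ from that point. ∎

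One parameter is available in closed form. Letting $z\to0$ in $T_e/T_n$ gives

$$
\mu_2=-\frac{f_e}{f_n\sin\varphi+f_e\cos\varphi}\qquad\text{at }z=0,
$$

where $(f_e,f_n)$ are the components of $\mathbf f$. The right-hand side involves only the measured motion.

### 4.2. Reconstruction of the pressure field

We now allow errors in both the velocity and the momentum balance. Let $\Theta$ be a compact subset of $\{0<\mu_s\le\mu_2<1,\ I_0>0\}$ that contains $\theta$.

A *trial state* consists of a velocity $\tilde{\mathbf v}$, a positive $C^1$ pressure $\tilde p$ and parameters $\tilde\theta\in\Theta$. It may be the output of a neural network, and $\tilde{\mathbf v}$ need not be exactly incompressible. Let $\tilde{\mathbf R}$ be its residual (5). On a compact set $K$, define

$$
\varepsilon=\|\tilde{\mathbf v}-\mathbf v\|_{C^2(K)}+\|\partial_t\tilde{\mathbf v}-\partial_t\mathbf v\|_{C^0(K)}+\|\tilde{\mathbf R}\|_{C^0(K)} .
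$$

**Theorem 2.** *Assume (H1) and (H2). There is a depth $z_0>0$ with the following property. Let $K$ be the closure of a bounded connected Lipschitz domain, with $K(z_0)\subset K\subset\Omega$. Then there are $\varepsilon_0,C>0$ such that every trial state with $\varepsilon\le\varepsilon_0$ satisfies*

$$
|\tilde\theta-\theta|+\|\tilde p-p\|_{C^1(K)}\le C\varepsilon .\tag{12}
$$

In particular, the velocity in a window that does not touch the surface determines the parameters and the absolute pressure.

We begin with the linearized problem. Let $\mathbf B=\partial_p\mathbf F$ and $\mathbf G=\partial_\theta\mathbf F$, evaluated on the true flow, and let $\tau_\theta=p\,\nabla_\theta\mu(I)$. Linearizing (5) in a direction $(q,\beta)$, with $\beta\in\mathbb R^3$, gives

$$
\nabla\cdot\big(q\,\mathrm{Id}-(mq+\tau_\theta\cdot\beta)\,\mathbf S\big)=(\mathrm{Id}-m\mathbf S)\,(\nabla q-\mathbf Bq-\mathbf G\beta).\tag{13}
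$$

**Lemma 4.** *If $q\in C^1(W)$ and $\nabla q=\mathbf Bq+\mathbf G\beta$ in $W$, then $q=0$ and $\beta=0$.*

*Proof.* Comparing the two sides of (13) gives

$$
\mathbf B=(\mathrm{Id}-m\mathbf S)^{-1}\nabla\cdot(m\mathbf S),\qquad \mathbf G\beta=(\mathrm{Id}-m\mathbf S)^{-1}\nabla\cdot\big((\tau_\theta\cdot\beta)\mathbf S\big).
$$

We have $\tau_\theta=O(z)$. Also $\nabla\tau_\theta=O(1)$, because $\nabla p$, $p\nabla\log I$ and $I\partial_I\nabla_\theta\mu$ are bounded. Hence $\mathbf G=O(1)$.

For the law (1), $dm/d\mu=\tfrac12+I/(I+I_0)$. Therefore

$$
m=\mu+O(z^{1/2}),\qquad \partial_zm=\tfrac32\,\partial_z\mu+O(1),\qquad \partial_sm=O(1).
$$

Thus $\mathbf B=O(z^{-1/2})$. Computing as in Lemma 2, and then using (7) and (8), we find

$$
\begin{aligned}
(1-m^2)\,\mathbf B\cdot\mathbf e&=\sin\varphi\,\partial_zm+m(m+\cos\varphi)\,\omega+O(1)\\
&=\tfrac12\sin\varphi\,\partial_z\mu+O(1)=-\frac{\nu\mu\sin\varphi}{4z}+O(1).
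\end{aligned}
$$

So $\mathbf B\cdot\mathbf e\le-cz^{-1/2}$ for small $z$.

Gronwall's lemma along the normals, starting from $z=Z$, shows that $q$ is bounded and extends continuously to $z=0$. In the tangential direction, for small $z$,

$$
\partial_s(q^2)\le-cz^{-1/2}q^2+C .
$$

Hence $\int q^2\,ds\le C\sqrt z$, and the trace of $q$ vanishes. The trace of $b=mq+\tau_\theta\cdot\beta$ vanishes too.

By (13) and Lemma 3, $q=b=0$ near $\mathbf x_0$. Consequently $\beta\cdot\nabla_\theta\mu(I)=0$ on an interval of $I$. The components of $(I+I_0)^2\nabla_\theta\mu$ are

$$
I_0(I+I_0),\qquad I(I+I_0),\qquad -\Delta\mu\,I,
$$

and these polynomials are linearly independent. So $\beta=0$, and then $q=0$ along every path in $W$. ∎

*Proof of Theorem 2.* Put $q=\tilde p-p$ and $\beta=\tilde\theta-\theta$. The functions $\mu,m,\nu$ are Lipschitz in $\log I$, uniformly over $\Theta$. On any fixed compact set $K\subset\Omega$, and for small $\varepsilon$, equations (5) and (6) therefore give

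$$
|\nabla\tilde p-\mathbf F(\mathbf x,\tilde p;\tilde\theta)|\le C_K\,\varepsilon\,(1+\tilde p),\tag{14}
$$

where $\mathbf F$ is built on the true velocity.

*Step 1: a linear estimate.* A solution of $\nabla q=\mathbf Bq+\mathbf G\beta$ on $K(z)$ is determined by $\beta$ and the value of $q$ at the point $(0,Z)$. These values form a subspace of $\mathbb R^4$, which shrinks as $z\downarrow0$. By Lemma 4, the intersection of these subspaces is trivial. They are therefore trivial for all $z\le z_2$, for some $z_2>0$. For each such $z$,

$$
\|q\|_{C^1(K(z))}+|\beta|\le C_z\,\|\nabla q-\mathbf Bq-\mathbf G\beta\|_{C^0(K(z))} .\tag{15}
$$

Otherwise, there would be a sequence whose left-hand side equals one and whose right-hand norm tends to zero. By the Arzelà–Ascoli theorem and the equation, a subsequence would converge in $C^1$ to a nonzero solution.

*Step 2: nearby states.* Suppose that $\|q\|_{C^0(K(z_2))}+|\beta|\le\delta$. Taylor's formula and (14) give

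$$
|\nabla q-\mathbf Bq-\mathbf G\beta|\le C\,(\varepsilon+|q|^2+|\beta|^2)\quad\text{on }K(z_2).
$$

For a fixed small $\delta$, the quadratic terms are absorbed in (15). This proves (12) on $K(z_2)$.

*Step 3: there are no distant states.* We claim that the assumption of Step 2 holds whenever $\varepsilon$ is small enough on $K(z_0)$, for some $z_0\le\min(z_1,z_2)$.

If not, there are trial states on windows $K(z_j)$, with $z_j\to0$, that violate this assumption. We may choose them so that the right-hand side of (14) is at most $(1+\tilde p_j)/j$. By Lemma 2, the pressures $\tilde p_j$ are uniformly bounded and locally equi-Lipschitz. Along a subsequence, $\tilde\theta_j\to\theta_\infty$, and $\tilde p_j\to p_\infty\ge0$ locally uniformly in $W$.

The function $\mathbf F$ extends continuously to $p=0$, with value $(\mathrm{Id}-\tilde\mu_2\mathbf S)^{-1}\mathbf f\neq0$. Hence $\nabla p_\infty=\mathbf F(\mathbf x,p_\infty;\theta_\infty)$. An interior zero of $p_\infty$ would be a minimum with nonzero gradient, so $p_\infty>0$ inside $W$.

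Theorem 1, applied in the interior of $W$ with a smaller window, gives $\theta_\infty=\theta$ and $p_\infty=p$. This contradicts the choice of the sequence.

*Step 4: extension to $K$.* On $K$, the true pressure is bounded below. The function $\mathbf F$ is smooth in $(p,\theta)$ near the true values, and it grows at most linearly in $p$. So (14) implies

$$
|\nabla q|\le C\,(|q|+|\beta|+\varepsilon).
$$

Gronwall's lemma along paths of bounded length extends (12) from $K(z_2)$ to $K$. ∎

### 4.3. Identification with noise

Estimate (12) involves second derivatives of the data, which amplify noise. For the parameters, this loss can be avoided at first order.

Take $K=K(z_0)$, and assume that $\mathbf v$ and $p$ are $C^\infty$ near $K\times\{t_0\}$. Let $Q=K\times J$, where $J$ is a short time interval around $t_0$. We write $H^{-j}$ for the dual of $H_0^j(Q)$, and

$$
\varepsilon_Q=\|\tilde{\mathbf v}-\mathbf v\|_{C^2(Q)}+\|\tilde{\mathbf R}\|_{C^0(Q)} .
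$$

**Theorem 3.** *For $J$ short enough and $\varepsilon_Q$ small enough, $\|\tilde p-p\|_{C^0(Q)}\le C\varepsilon_Q$ and*

$$
|\tilde\theta-\theta|\le C\left(\|\tilde{\mathbf v}-\mathbf v\|_{H^{-2}}+\|\tilde{\mathbf R}\|_{H^{-4}}+\varepsilon_Q^2\right).\tag{16}
$$

*Moreover, every trial state with $\|\tilde{\mathbf v}\|_{H^8(Q)}+\|\tilde p\|_{H^8(Q)}\le M$ and $\tilde p\ge1/M$ satisfies*

$$
|\tilde\theta-\theta|\le C_M\sqrt{\mathcal L},\qquad \mathcal L=\|\tilde{\mathbf v}-\mathbf v\|_{L^2(Q)}^2+\|\tilde{\mathbf R}\|_{L^2(Q)}^2 .\tag{17}
$$

The quantity $\mathcal L$ is the continuous form of the velocity and momentum terms in the loss of [3]. It contains no surface-pressure term, and $I_0$ is left free.

*Proof.* First, (12) holds uniformly for $t\in J$. Indeed, Theorem 2 at $t_0$ places the trial state at time $t$ within $C(\varepsilon_Q+|t-t_0|)$ of the true state. Estimate (15) persists for $t$ near $t_0$, because $\mathbf B$ and $\mathbf G$ are continuous in time. The argument of Step 2 then applies on $K$ at time $t$.

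Thus $q$ and $\beta$ are $O(\varepsilon_Q)$. A Taylor expansion of (5) gives, pointwise in $Q$,

$$
\nabla q-\mathbf Bq-\mathbf G\beta=\mathcal M(\tilde{\mathbf v}-\mathbf v)+(\mathrm{Id}-m\mathbf S)^{-1}\tilde{\mathbf R}+O(\varepsilon_Q^2).\tag{18}
$$

Here $\mathcal M$ is a linear differential operator of order two with smooth coefficients.

We next construct test fields that eliminate $q$. For $t\in J$, consider

$$
\mathcal A_t:H_0^4(K)^2\to H_0^3(K)\times\mathbb R^3,\qquad \mathcal A_t\mathbf w=\Big(\nabla\cdot\mathbf w+\mathbf B\cdot\mathbf w,\ \int_K\mathbf G^{\mathsf T}\mathbf w\,d\mathbf x\Big).
$$

On a bounded Lipschitz domain, the divergence maps $H_0^4$ onto the functions of zero mean in $H_0^3$ [15]. The operator $\mathcal A_t$ is a compact perturbation of $\mathbf w\mapsto(\nabla\cdot\mathbf w,0)$. Its range is therefore closed and of finite codimension.

A functional $(q',\beta')$ that annihilates this range satisfies $\nabla q'=\mathbf Bq'+\mathbf G\beta'$ in the sense of distributions. By bootstrapping, $q'$ is smooth inside $K$. By Gronwall's lemma, it is $C^1$ up to the boundary. Estimate (15) then gives $(q',\beta')=0$, so $\mathcal A_t$ is onto.

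The right inverse $\mathcal A_t^*(\mathcal A_t\mathcal A_t^*)^{-1}$ depends smoothly on $t$. Apply it to the pair formed by $0$ and the $j$-th basis vector of $\mathbb R^3$. Multiply the result by a smooth function of $t$ with unit integral and compact support inside $J$. This produces $\mathbf w_j\in H_0^4(Q)^2$ such that

$$
\nabla\cdot\mathbf w_j+\mathbf B\cdot\mathbf w_j=0,\qquad \int_Q\mathbf w_j\cdot\mathbf G\beta=\beta_j .
$$

Testing (18) with $\mathbf w_j$ removes $q$ and leaves

$$
-\beta_j=\int_Q\mathcal M^*\mathbf w_j\cdot(\tilde{\mathbf v}-\mathbf v)+\int_Q(\mathrm{Id}-m\mathbf S)^{-1}\mathbf w_j\cdot\tilde{\mathbf R}+O(\varepsilon_Q^2).
$$

The two weights belong to $H_0^2(Q)$ and $H_0^4(Q)$ respectively. This proves (16).

For (17), we use Sobolev embedding and interpolation in three dimensions:

$$
\|u\|_{C^2}^2\le C\|u\|_{L^2}\|u\|_{H^8},\qquad \|u\|_{C^0}^2\le C\|u\|_{L^2}\|u\|_{H^4}.
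$$

When $\mathcal L$ is small, the first inequality keeps the trial shear rate away from zero. Then $\tilde{\mathbf R}$ is bounded in $H^4$, and the two inequalities give $\varepsilon_Q^2\le C_M\sqrt{\mathcal L}$. So (17) follows from (16). When $\mathcal L$ is not small, (17) holds because $\Theta$ is bounded. ∎

We now turn to discrete measurements. Let $Q'$ be a compact neighbourhood of $Q$, near which the flow is smooth and sheared. The observations are

$$
\mathbf y_i=\mathbf v(X_i)+\boldsymbol\xi_i,\qquad i=1,\dots,N .
$$

The points $X_i$ are independent and uniform in $Q'$. The errors $\boldsymbol\xi_i$ are independent, identically distributed, centred, of finite variance, and independent of the points.

The estimator has two stages.

1. Choose $\psi\in C_c^\infty(\mathbb R^3)$ with unit integral and vanishing moments of orders 1 to 10. With $h=N^{-1/22}$ and $\psi_h=h^{-3}\psi(\cdot/h)$, set
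$$
\hat{\mathbf v}=\frac{|Q'|}{N}\sum_{i=1}^N\mathbf y_i\,\psi_h(\cdot-X_i).
$$
2. With the velocity fixed at $\hat{\mathbf v}$, choose $\hat\theta\in\Theta$ and a positive $\hat p\in C^1(Q)$ that minimize
$$
\mathcal J=\|\tilde{\mathbf R}\|_{C^0(Q)}^2+\|\tilde{\mathbf R}\|_{H^{-4}}
$$
to within $N^{-1/2}$. If the shear rate of $\hat{\mathbf v}$ vanishes somewhere in $Q$, the estimate is arbitrary.

**Theorem 4.** *In probability,*

$$
|\hat\mu_s-\mu_s|+|\hat\mu_2-\mu_2|+|\hat I_0-I_0|=O(N^{-1/2}),\qquad \|\hat p-p\|_{C^0(Q)}=O(N^{-1/4}).
$$

*For nondegenerate Gaussian noise, the rate for $\theta$ is optimal in the minimax sense.*

*Proof.* On $Q$ and for small $h$, the mean of $\hat{\mathbf v}$ is $\psi_h*\mathbf v$. The bias in $C^2(Q)$ is therefore $O(h^{11})=O(N^{-1/2})$.

The fluctuation is an average of independent centred variables. In any Sobolev Hilbert norm, its mean square is at most $CN^{-1}\|\psi_h\|^2$. We have

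$$
\|\psi_h\|_{H^4}^2\le Ch^{-11}=CN^{1/2},\qquad \|\psi_h\|_{H^{-2}(\mathbb R^3)}^2\le C\int_{\mathbb R^3}\frac{d\zeta}{(1+|\zeta|^2)^2}<\infty .
$$

Since $H^4\subset C^2$, it follows that, in probability,

$$
\|\hat{\mathbf v}-\mathbf v\|_{C^2(Q)}=O(N^{-1/4}),\qquad \|\hat{\mathbf v}-\mathbf v\|_{H^{-2}}=O(N^{-1/2}).
$$

In particular, the shear rate of $\hat{\mathbf v}$ is positive on $Q$ with probability tending to one.

Consider the trial state $(\hat{\mathbf v},p,\theta)$. Its residual is a smooth linear second-order operator applied to $\hat{\mathbf v}-\mathbf v$, plus a remainder $O(\|\hat{\mathbf v}-\mathbf v\|_{C^2}^2)$. Hence $\mathcal J=O(N^{-1/2})$ at this state, and also at $(\hat p,\hat\theta)$. For the estimator we thus have

$$
\varepsilon_Q=O(N^{-1/4}),\qquad \|\tilde{\mathbf R}\|_{H^{-4}}=O(N^{-1/2}).
$$

Theorem 3 gives both upper bounds.

For the lower bound, we use the two-point method [16]. Place the origin of space and time in $Q$, and set

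$$
\mathbf v_\lambda=\sqrt\lambda\,\mathbf v(\mathbf x/\lambda,\,t/\sqrt\lambda),\qquad p_\lambda=\lambda\,p(\mathbf x/\lambda,\,t/\sqrt\lambda).
$$

This scaling preserves the acceleration and the pressure gradient, and it divides $I$ by $\lambda$. Therefore $(\mathbf v_\lambda,p_\lambda)$ solves (2) with parameters $(\mu_s,\mu_2,I_0/\lambda)$. It also satisfies (H1) and (H2).

For $\lambda$ near one, $|\mathbf v_\lambda-\mathbf v|\le C|\lambda-1|$ on $Q'$. The Kullback–Leibler divergence between the two samples is then at most $CN(\lambda-1)^2$. Take $\lambda=1+cN^{-1/2}$ with $c$ small. By Pinsker's inequality, the total variation distance is at most $1/2$.

The two values of $I_0$ differ by a fixed multiple of $N^{-1/2}$. For at least one of the two flows, any estimator misses $I_0$ by at least half of this difference with probability at least $1/4$. ∎

## 5. Conclusion

Under (H1) and (H2), the velocity of a planar free-surface flow determines all three parameters of the $\mu(I)$ rheology, together with the pressure. The reconstruction is Lipschitz stable, and the parameters can be estimated at the optimal statistical rate. For such flows, the two restrictions of [3], supplied surface pressures and a fixed $I_0$, are not needed for identifiability.

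The results have three limits.

- Hypothesis (H1) is verified here for a family of exact local solutions, but it is assumed for a complete collapse. The $\mu(I)$ equations are ill posed at small and large inertial numbers [17], and we do not prove that a collapse has a regular solution.
- The depth $z_0$ and the stability constants come from compactness arguments, and the constants may be large. The proof uses the layer where $I\gtrsim I_0$, whose thickness is of order $d^2\dot\gamma^2/(|\mathbf g|I_0^2)$. This can be less than a grid cell or a grain. The practical difficulties reported in [3] are therefore consistent with our theorems.
- The bounds concern states with a small loss. They do not show that a particular training algorithm reaches such a state.

The analysis suggests sampling densely just below the stretched parts of the free surface, and measuring the residual in the two norms of Theorem 4. Testing these choices on simulations and experiments, and making the constants explicit, remain open.

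## References

[1] P. Jop, Y. Forterre, O. Pouliquen, A constitutive law for dense granular flows, Nature 441 (2006) 727–730.

[2] P.-Y. Lagrée, L. Staron, S. Popinet, The granular column collapse as a continuum: validity of a two-dimensional Navier–Stokes model with a μ(I)-rheology, J. Fluid Mech. 686 (2011) 378–408.

[3] B. Baldoni, M. Delcey, Y. Cheny, A. Gans, M. Jenny, S. Kiesgen de Richter, Rheological parameter identification in granular materials using physics-informed neural networks, arXiv:2512.08396 (2025).

[4] M. Raissi, P. Perdikaris, G. E. Karniadakis, Physics-informed neural networks, J. Comput. Phys. 378 (2019) 686–707.

[5] Physics-informed neural networks for granular flows modelling, Mechanics & Industry 27 (2026) 28, doi:10.1051/meca/2026027.

[6] B. Wan, B. Zhao, J. Wang, Physics-informed neural network for inverse modeling of granular flows, arXiv:2608.18641 (2026).

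[7] G. G. de Diego, G. Stadler, Well-posed by design: learning constitutive laws from velocity data using convex neural network potentials, arXiv:2610.07236 (2026).

[8] S. Tretiakov et al., FORM: robot manipulation through direct material law identification, arXiv:2609.38105 (2026).

[9] Y. Atchade, D. Mukherjee, PDE-constrained inverse problems at the √n rate via debiased physics-informed neural networks, arXiv:2609.12301 (2026).

[10] B. C. Cameron, C. C. Tasan, Full-field stress computation from measured deformation fields: a hyperbolic formulation, arXiv:2010.06625 (2020).

[11] M. Renardy, Some remarks on the Navier–Stokes equations with a pressure-dependent viscosity, Comm. Partial Differential Equations 11 (1986) 779–793.

[12] L. Bourgeois, A remark on Lipschitz stability for inverse problems, C. R. Math. 351 (2013) 187–190.

[13] F. Pierron, M. Grédiac, The Virtual Fields Method, Springer, 2012.

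[14] S. Kichenassamy, A. D. Rendall, Analytic description of singularities in Gowdy spacetimes, Class. Quantum Grav. 15 (1998) 1339–1355.

[15] W. Borchers, H. Sohr, On the equations rot v = g and div u = f with zero boundary conditions, Hokkaido Math. J. 19 (1990) 67–87.

[16] A. B. Tsybakov, Introduction to Nonparametric Estimation, Springer, 2009.

[17] T. Barker, D. G. Schaeffer, P. Bohorquez, J. M. N. T. Gray, Well-posed and ill-posed behaviour of the μ(I)-rheology for granular flow, J. Fluid Mech. 779 (2015) 794–818.
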